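# Correspondences without a core: sharp bounds on clumps, and étale correspondences with none

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnamoorthy proved that a correspondence of curves without a core has at most one étale clump. He asked whether an étale correspondence of projective curves without a core in characteristic $p$ always has one. We extend his bound to a larger class of clumps, to arbitrary graphs of correspondences, and to every dimension. This includes Bellaïche's bound for self-correspondences without its restriction on the characteristic. We then answer the question negatively, over $\overline{\mathbb F}_p$ and for every prime $p$.

## 1. Introduction

Throughout, $k$ is an algebraically closed field. Curves are smooth, projective and connected.

### 1.1. Definitions

A *system* of dimension $d\ge1$ consists of:

- a finite connected oriented graph $\Gamma$, with loops and multiple edges allowed;
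- smooth connected projective $d$-folds $X_v$ and $Z_e$, indexed by its vertices and edges;
- finite surjective morphisms $f_e:Z_e\to X_{o(e)}$ and $g_e:Z_e\to X_{t(e)}$, where $o(e)$ and $t(e)$ are the ends of $e$.

Write $f,g:\mathcal Z=\coprod Z_e\to\mathcal X=\coprod X_v$ for the resulting maps. A *correspondence* $X\leftarrow Z\to Y$ is the case of one edge joining two vertices. A *self-correspondence* is the case of one vertex.

A *first integral* is a rational function $h$ on $\mathcal X$, nonconstant on each $X_v$, with $f^*h=g^*h$. A correspondence of curves has a *core* in the sense of [K] exactly when it has a first integral.

A *clump* is a nonempty reduced divisor $S\subset\mathcal X$ with $f^{-1}(S)=g^{-1}(S)$ as sets. (In [K] it is recorded as the subset $f^{-1}(S)$ of $Z$.) It is *étale* if $f$ and $g$ are étale along $f^{-1}(S)$. Call a divisor $D$ *invariant* if $f^*D=g^*D$, and call a clump *balanced* if it is the support of an effective invariant divisor.

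Étale clumps are balanced. So are the *equiramified* clumps on curves considered in [B], over which $f$ and $g$ have equal ramification indices.

### 1.2. Known results

Generalizing work of Hallouin and Perret [HP], Krishnamoorthy proved that a correspondence of curves without a core has at most one étale clump [K, Theorem 9.6]. An étale correspondence without a core in characteristic $0$ has none [K, Corollary 9.2]. In characteristic $p$, the supersingular locus of a Shimura curve is a clump. He asked whether, for étale correspondences in characteristic $p$, "at most one" can be replaced by "exactly one" [K, Question 9.7]. To my knowledge this has remained open.

Bellaïche [B] studied self-correspondences of a curve with no first integral. He showed that they have finitely many clumps, and at most two minimal étale clumps in characteristic $0$. He also obtained sharp bounds over $\overline{\mathbb F}_p$, on $\mathbb P^1$, and for symmetric self-correspondences. For a general curve over a general field of characteristic $p$, he showed only that three minimal étale clumps force the associated trace operator to satisfy a polynomial equation.

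In higher dimension, Bell, Moosa and Topaz [BMT] proved in characteristic $0$ that there are finitely many invariant hypersurfaces when there is no first integral. Their theorem allows rational maps and extends a theorem of Cantat [C] on self-maps. Unlike Cantat's bound, theirs depends on the rank of a class group over a field of definition. Their result in characteristic $p$ is partial.

### 1.3. New results

**Theorem A.** *Consider a system of dimension $d$ with no first integral, in any characteristic. Let $\rho$ be the least Picard number of the $X_v$, and let $r$ be the number of minimal balanced clumps.*

1. *We have $r\le\rho+d$.*
2. *If $\Gamma$ is a tree, or if $k=\overline{\mathbb F}_p$, then $r\le\rho$.*
3. *Suppose $d=1$ and $r=2$. Then there are a morphism $u:\mathcal X\to\mathbb P^1$, nonconstant on each component, and constants $\lambda_e\in k^\times$, not all roots of unity, with $u\circ f_e=\lambda_e\,(u\circ g_e)$. The only minimal clumps, balanced or not, are $u^{-1}(0)$ and $u^{-1}(\infty)$.*

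Krishnamoorthy's theorem is part 2 for $d=1$, one edge and étale clumps. Parts 1 and 3 give Bellaïche's bound in every characteristic and describe the case of equality.

Part 1 is sharp for every $d$ when $k\ne\overline{\mathbb F}_p$. Indeed, a diagonal automorphism of $\mathbb P^d$ with a dense orbit preserves the $d+1$ coordinate hyperplanes.

**Theorem B.** *Let $k$ be any algebraically closed field of characteristic $p>0$, for instance $\overline{\mathbb F}_p$. There are finite étale correspondences of curves $X\xleftarrow{f}Z\xrightarrow{g}Y$ over $k$, with $X$ and $Y$ of arbitrarily large genus, that have no core and no clump. Moreover, there are no nonzero rational pluridifferentials $\omega_X,\omega_Y$ with $f^*\omega_X=g^*\omega_Y$.*

This answers [K, Question 9.7]. The number of clumps of an étale correspondence without a core is therefore always $0$ in characteristic $0$, and takes both values $0$ and $1$ in each positive characteristic.

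Krishnamoorthy also asked whether every étale correspondence of hyperbolic curves without a core is "related to" a Hecke correspondence [K, Question 3.16]. The question is informal, but the following rules out a natural interpretation of it.

**Corollary C.** *For a correspondence as in Theorem B, let $A\to X$ and $B\to Y$ be principally polarized abelian schemes with $f^*A[p]\cong g^*B[p]$. Then both families have constant moduli. This applies in particular if $f^*A$ and $g^*B$ are related by an isogeny of degree prime to $p$.*

Theorem A is proved by extending the Albanese argument of [K, Lemma 8.9] to semi-abelian varieties.

For Theorem B we use Krishnamoorthy's observation that a clump yields an invariant pluridifferential. We write down a tamely ramified correspondence for which such a differential would be invariant under two finite $p$-groups. These impose incompatible congruences on its order at one point. We then remove the ramification by Abhyankar's lemma, as in [BT], taking care not to create invariant differentials.

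## 2. Proof of Theorem A

We use Serre's generalized Albanese variety ([S]; see also [SS]). Let $V$ be a smooth connected projective variety, $S$ a reduced divisor on it, and $U=V\setminus S$. There is a morphism $U\to\operatorname{Alb}(U)$ to a semi-abelian variety with the following properties.

- Every morphism from $U$ to a semi-abelian variety factors through it uniquely, by a homomorphism followed by a translation.
- Differences of points in its image generate $\operatorname{Alb}(U)$.
- The character group of the maximal torus of $\operatorname{Alb}(U)$ is the group of divisors supported on $S$ that are algebraically equivalent to zero. Induced maps on characters are given by pullback of divisors.

For a curve, this is the generalized Jacobian with modulus $S$.

**Step 1: algebraically trivial invariant divisors.** Consider the equivalence relation on prime divisors of $\mathcal X$ generated by $f(E)\sim g(E)$, for $E$ a prime divisor of $\mathcal Z$. Clumps correspond to finite unions of finite classes, and minimal clumps to single finite classes. The part of an invariant divisor supported on one class is again invariant. Thus every balanced clump is a union of minimal clumps that are balanced.

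Take any $r$ distinct minimal balanced clumps $S_1,\dots,S_r$, with invariant divisors $D_1,\dots,D_r$, and put $S=\bigcup S_i$. No two $D_i$ share a component, so they are linearly independent.

Let $s$ be the rank of the group of invariant divisors supported on $S$ that are algebraically trivial on every $X_v$. Pullback by a finite surjection preserves and detects numerical triviality. Since $\Gamma$ is connected, an invariant divisor that is numerically trivial on one $X_v$ is numerically trivial on all of them. A nonzero multiple of it is then algebraically trivial. Hence
$$s\ge r-\rho. \tag{1}$$

**Step 2: a semi-abelian variety.** Put $U_v=X_v\setminus S$ and $U'_e=Z_e\setminus f^{-1}(S)$. Define
$$\delta=f_*-g_*:\quad A'=\prod_e\operatorname{Alb}(U'_e)\longrightarrow A=\prod_v\operatorname{Alb}(U_v),\qquad G=A/\delta(A').$$

Let $T\subset A$ and $T'\subset A'$ be the maximal tori. On their characters $\delta$ induces $f^*-g^*$, so $T/\delta(T')$ has dimension $s$.

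The kernel of $T/\delta(T')\to G$ is affine. It is also a closed subgroup of $\delta(A')/\delta(T')$, which is a quotient of the abelian variety $A'/T'$. So this kernel is finite, and
$$G\text{ contains a torus of dimension }s. \tag{2}$$

**Step 3: bounding $G$.** Let $\alpha_v:U_v\to G$ be the natural maps. By construction,
$$\alpha_{o(e)}\circ f_e-\alpha_{t(e)}\circ g_e=c_e$$
is constant on $U'_e$. After translating the $\alpha_v$, we may assume that $c_e=0$ for all edges of a spanning tree of $\Gamma$.

The images of all the $\alpha_v$ then have the same closure $V$. It is irreducible, has dimension at most $d$, and satisfies $V+c_e=V$ for every $e$. Let $H$ be the Zariski closure of the subgroup generated by the $c_e$. Then $V+H=V$.

If the image of $V$ in $G/H$ were not a point, a nonconstant rational function on that image would pull back to a first integral. So $V$ is a single coset of $H$. Differences of points of $V$ generate $G$, so
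$$G=H=V.$$
In particular $\dim G\le d$. With (1) and (2), this proves part 1.

If $\Gamma$ is a tree, all $c_e$ vanish. If $k=\overline{\mathbb F}_p$, all $c_e$ are torsion. In either case $H$ is finite, so $G=0$ and $s=0$. This proves part 2.

**Step 4: equality for curves.** Suppose $d=1$ and $r=2$. Then $s\ge1$, so $G\cong\mathbb G_m$. The dominant maps $\alpha_v$ extend to $u:\mathcal X\to\mathbb P^1$, and the $c_e$ become constants $\lambda_e$. They generate a dense subgroup of $\mathbb G_m$, so they are not all roots of unity.

The sets $u^{-1}(0)$ and $u^{-1}(\infty)$ are disjoint clumps contained in $S_1\cup S_2$. They are therefore $S_1$ and $S_2$.

Let $S'$ be any clump. The edges of the spanning tree show that the finite set $u(S'\cap X_v)$ is independent of $v$. This set is then stable under multiplication by every $\lambda_e$, so it lies in $\{0,\infty\}$. This proves part 3. ∎

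## 3. Invariant pluridifferentials

From now on $\operatorname{char}k=p>0$.

For $n\ge1$, an *$n$-differential* of a one-variable function field $M/k$ is an element of $\Omega_{M/k}^{\otimes n}$. A *pluridifferential* is an $n$-differential for some $n\geq1$. If $M/F$ is finite and separable, then $\Omega_{F/k}^{\otimes n}\subset\Omega_{M/k}^{\otimes n}$. We say that elements of this subspace are *defined over $F$*.

We use three elementary facts about a nonzero $n$-differential $\omega$.

**(D1)** Suppose $F_0\subset F_1,F_2\subset M$, with $M/F_0$ finite and separable. If $\omega$ is defined over $F_1$ and over $F_2$, it is defined over $F_1\cap F_2$. To see this, write $\omega=h\,(dt)^n$ with $t\in F_0$.

**(D2)** If a separable map of curves $\phi$ is tamely ramified at $P$ with index $e$, then
$$\operatorname{ord}_P(\phi^*\omega)+n=e\,(\operatorname{ord}_{\phi(P)}\omega+n).$$

**(D3)** Suppose a finite group $U$ of automorphisms of a curve fixes a point $P$, the differential $\omega$, and a nonzero rational $1$-form $\eta$. Then
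$$\operatorname{ord}_P\omega\equiv n\operatorname{ord}_P\eta\pmod{|U|}.$$
Indeed, $\omega/\eta^n$ is a function on the quotient curve, and the quotient map is totally ramified at $P$.

**Lemma 1.** *Let $M/F_1$ and $M/F_2$ be finite and separable. Suppose some nonzero $n$-differential is defined over both $F_1$ and $F_2$. Then the least such $n$ is prime to $p$.*

*Proof.* Take $n$ minimal and suppose $p\mid n$. Write the differential as $h_1(dt_1)^n=h_2(dt_2)^n$, with $h_i,t_i\in F_i$.

Then $h_1/h_2$ is a $p$-th power in $M$, so $dh_1/h_1=dh_2/h_2$. This $1$-differential is defined over both fields, so it vanishes by minimality. Hence $h_i=u_i^p$ with $u_i\in F_i$. It follows that $u_1(dt_1)^{n/p}=u_2(dt_2)^{n/p}$, which contradicts minimality. ∎

The next lemma is essentially contained in [K, §§8–9].

**Lemma 2.** *Let $X\xleftarrow{f}Z\xrightarrow{g}Y$ be an étale correspondence of curves of genus at least $2$. If it has a core or a clump, then some nonzero pluridifferential is defined over both $k(X)$ and $k(Y)$.*

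*Proof.* Suppose there is a core. Choose a nonconstant $h\in k(X)\cap k(Y)$ of least degree. If $dh=0$, then $h^{1/p}$ lies in both fields, a contradiction. So $dh$ is the required differential.

Suppose there is no core, and let $S_X\sqcup S_Y$ be a clump, with common preimage $S_Z$. By [K, Lemma 8.9], the kernel of
$$f^*-g^*:\operatorname{Pic}^0(X)\times\operatorname{Pic}^0(Y)\to\operatorname{Pic}^0(Z)$$
is finite. Put $i=|S_Z|$ and $j=\deg\Omega_Z$. The line bundles $\Omega_X^{\otimes i}(-jS_X)$ and $\Omega_Y^{\otimes i}(-jS_Y)$ both pull back to $\Omega_Z^{\otimes i}(-jS_Z)$, which has degree $0$. So both are torsion.

For some $c\ge1$ there are therefore $ci$-differentials on $X$ and $Y$ with divisors $cjS_X$ and $cjS_Y$. Their pullbacks to $Z$ have the same divisor, so they agree after rescaling. ∎

## 4. Removing ramification

A *signature* on a curve $C$ is a function $m$ from $C(k)$ to the positive integers prime to $p$, equal to $1$ at all but finitely many points. We specify a signature by listing its values other than $1$.

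A finite separable cover of $C$ *realizes* $m$ if every point above each $P$ has ramification index $m(P)$. A signature on $\mathbb P^1$ is *admissible* if it is realized by a cyclic cover of degree prime to $p$ and genus at least $2$.

A finite separable map $\phi:(C,m)\to(C',m')$ is *compatible* if
$$m'(\phi(P))=e_\phi(P)\,m(P)\quad\text{for all }P.$$
This says that $\phi$ is étale as a map of orbifolds. Compositions of compatible maps are compatible.

Composita of fields are taken inside a fixed separable closure.

**Lemma 3.** *Let $m$ be an admissible signature on $\mathbb P^1$, let $F=k(\mathbb P^1)$, and let $M/F$ be finite and separable. There are extensions $L/F$ of arbitrarily large genus that realize $m$ and are linearly disjoint from $M$.*

*Proof.* Let $W\to\mathbb P^1$ be a cyclic cover as in the definition, with group $\Lambda$ of order $N$. Write $k(W)=F(\varphi^{1/N})$.

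Choose a prime $\ell>\max(p,N,[M:F])$. Let $W'\to W$ be the maximal abelian étale cover of exponent $\ell$, with group $V$. Then $W'$ realizes $m$ and is Galois over $\mathbb P^1$. By the Schur–Zassenhaus theorem, its Galois group is $V\rtimes\Lambda$.

Put $B=W'/\Lambda$. Its degree over $\mathbb P^1$ is $|V|$, a power of $\ell$, so $k(B)$ is linearly disjoint from $M$. Also $k(W')=k(B)(\varphi^{1/N})$.

*The genus $\gamma$ of $B$ tends to infinity with $\ell$.* The automorphism group of a curve of genus at least $2$ acts faithfully on the $\ell$-torsion of its Jacobian, for any prime $\ell\ge3$ different from $p$. So each $\lambda\ne1$ in $\Lambda$ acts nontrivially on $V$, and $|V^\lambda|\le|V|/\ell$.

The fixed points of $\lambda$ on $W'$ lie over its finitely many fixed points on $W$. Each such fibre contains either $0$ or $|V^\lambda|$ of them. Hence the tame degree-$N$ cover $W'\to B$ has a ramification divisor of degree $O(|V|/\ell)$, with a constant depending only on $W\to\mathbb P^1$. Since $\deg\Omega_{W'}=|V|\deg\Omega_W\ge2|V|$, the claim follows from the Riemann–Hurwitz formula.

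*Twisting the cover $W'\to B$.* For each $c\in\operatorname{Pic}(B)[N]$, choose a divisor $D_c$ in the class $c$ and a function $\psi_c$ with divisor $ND_c$.

Let $\nu$ be a prime dividing $N$. By Kummer theory, at most $[M:F]$ classes in $k(B)^\times/k(B)^{\times\nu}$ become $\nu$-th powers in $M\,k(B)$. The class of $\varphi\psi_c$ in this group determines $(N/\nu)c$. The homomorphism $c\mapsto(N/\nu)c$ maps onto $\operatorname{Pic}(B)[\nu]$, which has order $\nu^{2\gamma}$. So the proportion of $c$ for which $\varphi\psi_c$ is a $\nu$-th power in $M\,k(B)$ is at most $[M:F]\,\nu^{-2\gamma}$.

For large $\ell$ we can therefore choose $c$ so that $\varphi\psi_c$ is not a $\nu$-th power in $M\,k(B)$ for any prime $\nu\mid N$. Put
$$L=k(B)\big((\varphi\psi_c)^{1/N}\big).$$
Then $[LM:M]=N|V|=[L:F]$, which is linear disjointness.

All valuations of $\psi_c$ are divisible by $N$. So $L/k(B)$ has the same ramification indices as $W'\to B$, and $L$ realizes $m$. Its genus is at least $\gamma$. ∎

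**Proposition 4.** *Let $f:(C,m)\to(\mathbb P^1,m_1)$ and $g:(C,m)\to(\mathbb P^1,m_2)$ be compatible maps, with $m_1$ and $m_2$ admissible. Suppose that no nonzero $n$-differential with $p\nmid n$ is defined over both $k(f)$ and $k(g)$. Then Theorem B holds over $k$.*

*Proof.* Put $M=k(C)$. By Lemma 3, choose $L_1/k(f)$ realizing $m_1$ and linearly disjoint from $M$. Then choose $L_2/k(g)$ realizing $m_2$ and linearly disjoint from $ML_1$. Both may be taken of arbitrarily large genus. Let $X$, $Y$ and $Z$ be the curves with function fields $L_1$, $L_2$ and $ML_1L_2$.

*The correspondence is étale.* Complete all these fields at a point of $Z$ lying over $P\in C$. Inside a separable closure, $k((t))$ has exactly one extension of each degree prime to $p$, and these extensions are ordered by divisibility of the degree.

Since $m_1(f(P))=e_f(P)m(P)$, the field $\widehat L_1$ is the extension of $\widehat M$ of degree $m(P)$. The same is true of $\widehat L_2$. So both equal the completion of $k(Z)$, and $Z$ is étale over $X$ and $Y$.

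*It has no invariant pluridifferential.* Suppose $\omega\ne0$ is defined over $L_1$ and $L_2$. By (D1), it is defined over $ML_1\cap L_2=k(g)$, and hence over $M$. By (D1) again, it is defined over $M\cap L_1=k(f)$. By Lemma 1, this contradicts the hypothesis.

Lemma 2 now shows that there is no core and no clump. ∎

## 5. Proof of Theorem B

It remains to construct data as in Proposition 4.

If $p$ is odd, let $q\ge11$ be a power of $p$ and put $a=(q+1)/2$. If $p=2$, put $q=8$ and $a=9$. Write $\mu_j\subset k^\times$ for the group of $j$-th roots of unity.

We use the following consequence of Dickson's classification of the subgroups of $\mathrm{PSL}_2(\mathbb F_q)$ [H, II.8.27]. For these $q$, a cyclic subgroup of order $a$ lies in exactly one maximal subgroup, namely its dihedral normalizer.

**Lemma 5.** *Let $H\subset\mu_a$ be a nontrivial subgroup, acting on the $x$-line by multiplication. There is a Möbius transformation $\sigma$ preserving the set $\mu_{q+1}$ with the following property. Every nonzero $H$-invariant $n$-differential $\omega$ of $k(x)$ that is defined over $k(\sigma(x)^a)$ satisfies*
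$$\operatorname{ord}_{x=1}\omega\equiv-2n\pmod q.$$

*Proof.* Choose $\theta\in\mathbb F_{q^2}\setminus\mathbb F_q$, and define a coordinate $w$ by
$$x=\frac{w-\theta}{w-\theta^q}.$$
The points $w\in\mathbb P^1(\mathbb F_q)$ correspond to the points $x\in\mu_{q+1}$, and $w=\infty$ corresponds to $x=1$.

The Möbius transformations preserving $\mu_{q+1}$ therefore form the group $\mathrm{PGL}_2(\mathbb F_q)$, acting on $w$. This group contains multiplication of $x$ by $\mu_{q+1}$. Its subgroup $G=\mathrm{PSL}_2(\mathbb F_q)$ has index $\gcd(2,q-1)$, so it contains $T=\mu_a$.

Since $G$ is simple, the conjugates of the normalizer $N_G(T)$ have trivial intersection. Choose $\sigma\in G$ with $H\not\subset\sigma^{-1}N_G(T)\sigma$. By Dickson's classification, $H$ and $\sigma^{-1}T\sigma$ generate $G$.

The function $\sigma(x)^a$ is invariant under $\sigma^{-1}T\sigma$, so $\omega$ is invariant under $G$. In particular, it is invariant under the $q$ translations $w\mapsto w+c$ with $c\in\mathbb F_q$. Apply (D3) with $\eta=dw$, which has order $-2$ at $w=\infty$. ∎

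### 5.1. Odd characteristic

Put $b=(q-1)/2=a-1$. Let $C$ be the curve with function field $k(x,y)$, where
$$(x^a-1)(y^b-1)=2.$$
Equivalently,
$$y^b=\frac{x^a+1}{x^a-1},\qquad x^a=\frac{y^b+1}{y^b-1}.$$

The right-hand sides have only simple zeros and poles. So these are irreducible Kummer equations, and the ramification indices of $x$ and $y$ are as in the table. The last column defines a signature $m$ on $C$.

| Points of $C$ | $e_x$ | $e_y$ | $m$ |
|---|---|---|---|
| $x\in\mu_{q+1}$, equivalently $y\in\{0,\infty\}$ | $b$ | $1$ | $a$ |
| $x\in\{0,\infty\}$, equivalently $y\in\mathbb F_q^\times$ | $1$ | $a$ | $1$ |
| all others | $1$ | $1$ | $1$ |

Give the $x$-line the signature $ab$ on $\mu_{q+1}$. Give the $y$-line the signature $a$ on $\mathbb P^1(\mathbb F_q)$. The table shows that the maps $x$ and $y$ are compatible.

Take $\sigma$ from Lemma 5 with $H=\mu_a$, and put
$$f=\sigma(x)^a,\qquad g=(y+1)^b.$$
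The maps $\sigma$ and $y\mapsto y+1$ preserve the signatures on the two lines. So $f$ and $g$ are compatible for the signatures
$$m_1(0)=m_1(\infty)=a,\quad m_1(\pm1)=ab,$$
$$m_2(0)=m_2(\infty)=ab,\quad m_2(\pm1)=a.$$

The signature $m_1$ is realized by the cyclic cover $v^{ab}=t^b(t+1)/(t-1)$, which has genus $b^2\ge2$. The involution $t\mapsto(t+1)/(t-1)$ carries $m_1$ to $m_2$. So both signatures are admissible.

Let $\omega\neq0$ be an $n$-differential defined over $k(f)$ and $k(g)$. We show that $p\mid n$.

The differential $\omega$ is defined over $k(x)$ and $k(y)$. These fields have coprime degrees $a$ and $b$ over $k(x^a)=k(y^b)$. By (D1), $\omega$ is defined over this common subfield. Thus on the $x$-line it is $\mu_a$-invariant, and Lemma 5 gives
$$\operatorname{ord}_{x=1}\omega+n\equiv-n\pmod q. \tag{3}$$

On the $y$-line, $\omega$ is invariant under $y\mapsto\zeta y$ and $y\mapsto\zeta(y+1)-1$ for all $\zeta\in\mu_b$. It is therefore invariant under translation by each $\zeta-1$. These are $b$ distinct elements of $\mathbb F_q$, and $b>q/p$, so they generate $\mathbb F_q$ additively. By (D3) with $\eta=dy$,
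$$\operatorname{ord}_{y=\infty}\omega+n\equiv-n\pmod q. \tag{4}$$

Let $P\in C$ be the point with $x=1$ and $y=\infty$. There $e_x=b$ and $e_y=1$. We compute $\operatorname{ord}_P\omega+n$ in two ways, using (D2) with (3) and with (4). The result is $-bn\equiv-n\pmod q$, that is,
$$q\mid(b-1)n.$$
Since $0<b-1<q$, this forces $p\mid n$. So Proposition 4 applies.

### 5.2. Characteristic two

Let $E$ be the Fermat cubic $y^3=\xi^3+1$, with origin the flex $O=(\xi,y)=(1,0)$. Its nine flexes are the points with $y=0$, $\xi=0$ or $\xi=\infty$. They form the subgroup $E[3]$.

Let $R\subset\operatorname{Aut}(E,O)$ be the group of order $3$ that multiplies $y$ by cube roots of unity. In characteristic $2$, the automorphism group of an elliptic curve has order $2$ or $24$ [Si, III.10.1], so here the order is $24$. The faithful action on $E[3]$ identifies $\operatorname{Aut}(E,O)$ with $\mathrm{SL}_2(\mathbb F_3)$.

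The group $\mathrm{SL}_2(\mathbb F_3)$ has four conjugate subgroups of order $3$, and any two of them generate it. Choose $\tau\in\operatorname{Aut}(E,O)$ such that $R$ and $\tau^{-1}R\tau$ generate $\operatorname{Aut}(E,O)$.

Let $C$ be the curve $y^3=x^9+1$. It maps to the $x$-line, and to $E$ by $\xi=x^3$. Both maps have degree $3$. The table gives their ramification indices and defines a signature $m$ on $C$.

| Points of $C$ | index over the $x$-line | index over $E$ | $m$ |
|---|---|---|---|
| $x\in\mu_9$, equivalently $y=0$ | $3$ | $1$ | $3$ |
| $x\in\{0,\infty\}$ | $1$ | $3$ | $1$ |
| all others | $1$ | $1$ | $1$ |

Give the $x$-line the signature $9$ on $\mu_9$, and give $E$ the signature $3$ on $E[3]$. Both maps from $C$ are then compatible.

Take $\sigma$ from Lemma 5 with $H=\mu_3$, and put
$$f=\sigma(x)^9,\qquad g=\xi\circ\tau,$$
viewed as functions on $C$. The maps $\sigma$ and $\tau$ preserve the signatures. So $f$ and $g$ are compatible for the signatures
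$$m_1=9\text{ on }\{0,1,\infty\},\qquad m_2=3\text{ on }\{0,\infty\},\quad m_2=9\text{ on }\mu_3.$$
These are realized by the cyclic covers $v^9=t(t+1)$ and $v^9=t^3(t^3+1)$, of genus $4$ and $10$. So both are admissible.

Let $\omega\ne0$ be an $n$-differential defined over $k(f)$ and $k(g)$. By (D1), it is defined over $k(x)\cap k(E)=k(\xi)$. Thus on the $x$-line it is $\mu_3$-invariant, and Lemma 5 gives
$$\operatorname{ord}_{x=1}\omega+n\equiv-n\pmod 8.$$

On $E$, the differential $\omega$ is invariant under $R$ and $\tau^{-1}R\tau$, hence under $\operatorname{Aut}(E,O)$. The Sylow $2$-subgroup of this group has order $8$. It fixes a nonzero regular $1$-form, because $k^\times$ has no element of order $2$. That form has no zeros, so (D3) gives
$$\operatorname{ord}_O\omega+n\equiv n\pmod 8.$$

The point $(x,y)=(1,0)$ of $C$ has index $3$ over $x=1$ and index $1$ over $O$. By (D2), $-3n\equiv n\pmod8$, so $n$ is even. Proposition 4 applies, and Theorem B is proved. ∎

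## 6. Proof of Corollary C

We use Oort's theorem [O, Theorem 1.2]. In characteristic $p$, the moduli space of principally polarized abelian varieties of given dimension, with prime-to-$p$ level structure, has a finite stratification by the geometric isomorphism class of the $p$-kernel. Each stratum is locally closed and quasi-affine.

Let $S_X\subset X$ be the finite set of points where the class of $A[p]$ differs from its generic value. Define $S_Y\subset Y$ in the same way using $B$. The hypothesis gives $f^{-1}(S_X)=g^{-1}(S_Y)$. Since there is no clump, both sets are empty.

After a finite étale cover that supplies a level structure, each of $X$ and $Y$ therefore maps into a single stratum. A morphism from a connected projective curve to a quasi-affine scheme is constant. ∎
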